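\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}

\title{Point Sets with Polynomial Integer Coordinates and no Large Empty Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1983, Horton constructed arbitrarily large sets of points in general position in the plane without an empty convex heptagon. It is known that his sets cannot be drawn in an integer grid of polynomial size. In this paper we construct, for every $n$, a set of $n$ points in general position in an integer grid of polynomial size that has no empty convex polygon with $85$ or more vertices. We also show that for every $\gamma>2$ a grid of size $O(n^\gamma)$ is enough, if $85$ is replaced by a constant that depends on $\gamma$.
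\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane in \emph{general position}, that is, with no three points on a line. A \emph{hole} of $S$ is a set of at least three points of $S$ in convex position whose convex hull has no point of $S$ in its interior. A \emph{$k$-hole} is a hole with $k$ points. Any three or more points of a hole form a hole. All logarithms are to the base $2$.

Erd\H{o}s~\cite{erdos} asked whether, for every $k$, all sufficiently large sets in general position have a $k$-hole. This is true for $k=5$, by a theorem of Harborth~\cite{harborth}, and for $k=6$, by a theorem of Gerken~\cite{gerken} and Nicol\'as~\cite{nicolas}. It is false for larger $k$.

\begin{theorem}\textbf{(Horton 1983~\cite{horton})}
There are arbitrarily large sets of points in general position in the plane without a $7$-hole.
\end{theorem}

Horton's sets need large coordinates, no matter how they are drawn.

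\begin{theorem}\label{thm:barba}\textbf{(Barba, Duque, Fabila-Monroy and Hidalgo-Toscano 2015~\cite{barba})}
There is a constant $c>0$ such that every set of integer points with the order type of the Horton set of $n$ points has a coordinate of absolute value at least $c\,n^{\frac1{24}\log(n/2)}$.
\end{theorem}

This suggests that small coordinates might force large holes. Hubard (see \cite[Problem~1]{barba}) asked whether every sufficiently large set in general position in a grid of polynomial size has a $7$-hole. Duque, Fabila-Monroy and Hidalgo-Toscano~\cite{duque} showed that the Erd\H{o}s-Szekeres construction, which has no convex polygon with more than $\log n+1$ vertices, fits in a grid of size $O(n^2\log^3 n)$. They posed the question on holes again as their Problem~4, and pointed out that every construction without $7$-holes known to them comes from the Horton set.

In this paper we prove that polynomial coordinates do not force large holes. Our main result is the following.

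\begin{theorem}\label{thm:main}
For every $n$ there is a set of $n$ points in general position, in an integer grid of size $O(n^{8000})$, without an $85$-hole.
\end{theorem}

The exponent can be brought close to that of~\cite{duque} at the expense of the constant $85$.

\begin{theorem}\label{thm:small}
For every $0<\varepsilon\le 1$ there is an integer $k=O(1/\varepsilon)$ with the following property. For every $n$ there is a set of $n$ points in general position, in an $O(n^{1+\varepsilon})\times O(n^{2+\varepsilon})$ integer grid, without a $k$-hole. The constants in the size of the grid depend on $\varepsilon$.
\end{theorem}

Thus the answer to Hubard's question is negative when $7$ is replaced by any $k\ge 85$. We do not settle it for $k=7$; the cases $7\le k\le 84$ remain open.

We close this section with the earlier work on sets without large holes. Valtr~\cite{valtr} obtained sets without $7$-holes by perturbing a square lattice so that each of its lines becomes a Horton set. In these sets the ratio between the largest and the smallest distance is only $O(\sqrt n)$, but they contain Horton sets of about $\sqrt n$ points, so their integer coordinates are still superpolynomial. Valtr~\cite{valtrd}, and Bukh, Chao and Holzman~\cite{bch}, extended Horton's construction to higher dimensions. Conlon and Lim~\cite{conlon} showed that every planar set in general position can be extended to one without $9$-holes, by adding a fine copy of Valtr's set. For grids of polynomial size, the smallest holes that we know of in the literature come from random sets. Their largest hole has expected size $\Theta(\log n/\log\log n)$, as shown by Balogh, Gonz\'alez-Aguilar and Salazar~\cite{balogh}.

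We borrow four ideas. The doubling step of Lemma~\ref{lem:double} is Horton's. The replacement of collinear points by a flat set without large holes is Valtr's~\cite{valtr}. The use of a fine set to pierce the triangles of a coarser one appears in~\cite{conlon}. Our parity arguments for non-collinearity are $2$-adic versions of Erd\H{o}s's parabola modulo a prime (see~\cite{roth}). The new ingredient is the arrangement of nested convex chains of Section~\ref{sec:skeleton}.

In Section~\ref{sec:cons} we describe the construction and prove Theorem~\ref{thm:main}. In Section~\ref{sec:reduce} we reduce the size of the grid and prove Theorem~\ref{thm:small}. Section~\ref{sec:problems} lists some open problems.

\section{The Construction}\label{sec:cons}

The Horton set is built in $\log n$ steps. Each step doubles the number of points and multiplies the coordinates by about the current number of points. We use a different step. It multiplies the coordinates by $N^9$, where $N$ is the range of the $x$-coordinates, but it assembles the set from pieces whose range is at most $N^{1-1/800}$. The exponents then form a geometric series.

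From now on, the points of a finite set have distinct $x$-coordinates. A point is \emph{between} two others if its $x$-coordinate is strictly between theirs. The \emph{width} of a set is the difference between its largest and its smallest $x$-coordinate.

\subsection{Open Cups, Open Caps and Walls}

The orientation of three points $p_i=(x_i,y_i)$ is the sign of
\begin{equation}\label{eq:det}
\det(p_1,p_2,p_3)=y_1(x_3-x_2)+y_2(x_1-x_3)+y_3(x_2-x_1),
\end{equation}
and the area of their triangle is half of its absolute value. We often use the following consequence of (\ref{eq:det}).
\begin{itemize}
\item[$(\ast)$] If a triple has width $d$ and each of its points moves vertically by at most $\eta$, then its determinant changes by at most $2d\eta$.
\end{itemize}
Suppose that $S$ is obtained by moving the points of a set $S_0$. We say that $S$ \emph{refines} $S_0$ if every non-collinear triple of $S_0$ keeps its orientation in $S$.

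\begin{lemma}\label{lem:refine}
Let $S$ be a set in general position that refines $S_0$. Let $H$ be a hole of $S$ and let $H_0$ be the corresponding subset of $S_0$. Then no point of $S_0$ is in the interior of $\conv(H_0)$.
\end{lemma}
\begin{proof}
Let $p\in S$. There is an edge $uv$ of $\conv(H)$ such that no point of $H$ is strictly to the right of the directed line $uv$, and $p$ is not strictly to its left. Since $S$ refines $S_0$, the same holds for the corresponding points of $S_0$.
\end{proof}

A subset $Q$ of $S$ is an \emph{open cup} of $S$ if, for all $u,w\in Q$, every point of $S$ between $u$ and $w$ is below the line $uw$. In other words, $Q$ is a convex chain with no point of $S$ above it. An \emph{open cap} is defined in the same way, with ``below'' replaced by ``above''. These are the usual tools for the study of Horton sets; see \cite[Section~3.2]{matousek}. If $Q$ is an open cup of $S$ and $P\subset S$, then $Q\cap P$ is an open cup of $P$, and likewise for caps.

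\begin{lemma}\label{lem:open}
Let $H$ be a hole of $S$, let $P\subset S$ and let $z\in H\setminus P$. If $z$ is above every line through two points of $P$, then $H\cap P$ is an open cup of $P$. If $z$ is below every such line, then $H\cap P$ is an open cap of $P$.
\end{lemma}
\begin{proof}
By symmetry we only consider the first case. Suppose that $p\in P$ is between $u,w\in H\cap P$ and above the line $uw$. Since $z$ is above the lines $up$ and $pw$, the point $p$ is in the interior of the triangle $uwz$. This is impossible, since $H$ is a hole.
\end{proof}

A set of real numbers is \emph{$\delta$-dense} in an interval if every point of the interval is at distance at most $\delta$ from the set. For an integer $t\ge0$, a \emph{wall of order $t$} is a set of integer points in general position such that:
\begin{itemize}
\item[(W1)] its $x$-coordinates lie in $[0,2^t)$ and are $2^{t/10}$-dense in $[0,2^t]$;
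\item[(W2)] its open cups and its open caps have at most $3$ points;
\item[(W3)] its holes have at most $84$ points.
\end{itemize}
The \emph{thickness} of a set of integer points is the smallest positive integer that bounds the absolute values of its $y$-coordinates. Our goal is a wall of order $t$ and thickness $2^{O(t)}$.

Let $t\ge 1$, and let $Z$ be a set of integer points in general position, with $x$-coordinates in $[0,2^{t-1})$ and thickness $Y$. Put $D:=2^{t+1}Y$. The \emph{double} of $Z$ is $L\cup U$, where
\[L:=\{(2x,\,y-D):(x,y)\in Z\},\qquad U:=\{(2x+1,\,D-y):(x,y)\in Z\}.\]
Its thickness is at most $2^{t+2}Y$.

\begin{lemma}\label{lem:double}
Suppose that the open caps of $Z$ have at most $3$ points, its open cups at most $42$ points, and its holes at most $84$ points. Then the double of $Z$ is in general position and satisfies (W2) and (W3).
\end{lemma}
\begin{proof}
A line through two points of $L$ has slope at most $Y$ in absolute value. Hence, over $[0,2^t]$, its $y$-coordinate is at most $-D+Y+2^tY<0$, and so all of $U$ is above it. Similarly, all of $L$ is below every line through two points of $U$. In particular $L\cup U$ is in general position.

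A hole contained in $L$ or in $U$ has at most $84$ points. By Lemma~\ref{lem:open}, any other hole consists of an open cup of $L$ and an open cap of $U$. Each of them corresponds to an open cup of $Z$, so (W3) holds.

Let $Q$ be an open cup of $L\cup U$ that contains a point $w\in L$, and let $z$ be another point of $Q$. A point $p\in U$ between $w$ and $z$ would be above the line $wz$. This is clear if $z\in L$, and if $z\in U$ it holds because $w$ is below the line $pz$. So there is no such $p$. The points of $L$ and $U$ alternate from left to right, and therefore $|Q|\le3$. An open cup contained in $U$ corresponds to an open cap of $Z$, so it also has at most $3$ points. Open caps are treated symmetrically.
\end{proof}

The set $\{(0,0)\}$ is a wall of order $0$. By doubling it $t$ times we obtain a wall of order $t$ that uses every integer of $[0,2^t)$ as an $x$-coordinate. Its thickness is at most
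\begin{equation}\label{eq:horton}
2^{3+4+\dots+(t+2)}=2^{t(t+5)/2}.
\end{equation}
We use these walls only when $t$ is bounded.

\subsection{The Skeleton}\label{sec:skeleton}

In this section we place points on nested convex chains that follow the parabola $y=x^2$. The set is not in general position, since each side of a chain carries many points. We show that an empty convex polygon takes its vertices from a bounded number of sides. The key is that the density of the $j$-th chain depends on the power of two that divides $j$. Among the chains crossed by a polygon, the densest one forces the polygon to be very thin, and all but three of the crossed chains are too sparse to supply many vertices to such a thin polygon.

Fix an integer $b\ge1$, a power of two $s$, and an integer $e_0\ge200s$. Define
\[\lambda_j:=\gcd(j,s),\quad e_j:=200\lambda_j\quad(1\le j\le b);\qquad \xi_j:=j-e_j\quad(0\le j\le b).\]
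The numbers $\xi_0,\dots,\xi_b$ are distinct. Indeed, for $j\ge1$ we have $\xi_j>-200s\ge\xi_0$. Moreover $\gcd(\xi_j,s)=\lambda_j$, because $200$ is even; so $\xi_j$ determines $\lambda_j$, and hence $j$.

For $0\le j\le b$ and $0\le a<2^{b-j}$, consider the segment over $[a2^j,(a+1)2^j]$ of the line
\begin{equation}\label{eq:side}
\begin{split}
y&=x^2+(x-a2^j)\big((a+1)2^j-x\big)+4^j+4^{\xi_j}\\
&=(2a+1)2^jx-a(a+1)4^j+4^j+4^{\xi_j}.
\end{split}
\end{equation}
It is a chord of the parabola, translated upwards. For fixed $j$ these segments are the \emph{sides} of a convex chain $\Gamma_j$ over $[0,2^b]$.

For each $j$ let $W_j$ be a wall of order $e_j-1$. On the side (\ref{eq:side}) we place one point for each $(\sigma,\tau)\in W_j$, with $x$-coordinate
\[x=a2^j+(2\sigma+1)2^{\xi_j}.\]
These points lie in the relative interior of the side, and we call their set a \emph{part}. The union of the parts on $\Gamma_j$ is \emph{layer $j$}. The union of all the layers is the \emph{skeleton} $\Sigma$.

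The \emph{height} of a point $p=(x,y)$ is $h(p):=y-x^2$. If $\alpha_i\ge 0$ and $\sum\alpha_i=1$, then
\begin{equation}\label{eq:var}
h\Big(\sum\alpha_ip_i\Big)=\sum\alpha_ih(p_i)+\sum\alpha_ix_i^2-\Big(\sum\alpha_ix_i\Big)^2.
\end{equation}
The last two terms form a variance, which lies in $[0,d^2/4]$ when the $p_i$ have width $d$. For two points it equals $(x-x_1)(x_2-x)$, where $x=\alpha_1x_1+\alpha_2x_2$.

The skeleton has the following properties.
\begin{itemize}
\item[(S1)] The heights on $\Gamma_j$ lie in $[4^j,\frac32\cdot4^j]$, and any two differ by at most $4^j/4$.
\item[(S2)] The $x$-coordinates of layer $j$ are $\delta_j$-dense in $[0,2^b]$, where $\delta_j:=2^{\,j+2-0.9e_j}$.
\item[(S3)] If $(x,y)$ is in layer $j$, then $x$ is an odd multiple of $2^{\xi_j}$ and $y$ is an odd multiple of $4^{\xi_j}$.
\end{itemize}
Properties (S1) and (S3) follow from the two lines of (\ref{eq:side}) and from $\xi_j<j$. Property (S2) follows from (W1), since $2^{\xi_j+1}2^{(e_j-1)/10}+2^{\xi_j}\le\delta_j$. By (S3), the points of $\Sigma$ have distinct $x$-coordinates.

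\begin{lemma}\label{lem:area}
The following properties hold.
\begin{itemize}
\item[(a)] Three points of distinct layers $j_1,j_2,j_3$ span a triangle of area at least $8^{\xi}$, where $\xi:=\min(\xi_{j_1},\xi_{j_2},\xi_{j_3})$.
\item[(b)] Three points on distinct, pairwise non-adjacent sides of $\Gamma_j$ span a triangle of area at least $\frac34\cdot8^j$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{(a)} Label the points so that $\xi_{j_1}<\xi_{j_2}<\xi_{j_3}$. By (S3), the three terms of (\ref{eq:det}) are odd multiples of the powers of two with exponents
\[2\xi_{j_1}+\xi_{j_2},\qquad 2\xi_{j_2}+\xi_{j_1},\qquad 2\xi_{j_3}+\xi_{j_1}.\]
The first exponent is smaller than the other two. Thus the determinant is an odd multiple of $2^{2\xi_{j_1}+\xi_{j_2}}$, and its absolute value is at least $2\cdot8^{\xi}$.

\emph{(b)} The $x$-coordinates of the points differ pairwise by at least $2^j$. By (\ref{eq:var}) and (S1), the segment that joins the two outer points passes at least $4^j-4^j/4$ above the middle point. The width of the triangle is at least $2\cdot2^j$.
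\end{proof}

The next proposition is the heart of the construction.

\begin{prop}\label{prop:parts}
Let $H$ be a non-empty subset of $\Sigma$ such that $K:=\conv(H)$ has no point of $\Sigma$ in its interior. Let $i$ be the smallest index of a layer that meets $H$, and let $J$ be the integer such that
\[2\cdot4^J\le\max_{p\in K}h(p)<8\cdot4^J.\]
Then $J<b$. If moreover $J-i\le s$, then $H$ meets at most $28$ parts.
\end{prop}
\begin{proof}
By (\ref{eq:var}) and (S1), the heights on $K$ are positive and at most $\frac32\cdot4^b+\frac14\cdot4^b$; hence $J<b$. By (S1), $H$ is contained in the layers $i,\dots,J+1$. If $K$ has width $d$, then the midpoint of its leftmost and rightmost points has height at least $d^2/4$. Therefore $d<6\cdot2^J$.

If $J\le i$, then $H$ meets at most $7$ parts of layer $i$, at most $4$ parts of layer $i+1$, and no other part. So assume that $J>i$. Let $I:=\{i+1,\dots,J\}$, let $\Lambda$ be the largest $\lambda_j$ with $j\in I$, and choose $m\in I$ with $\lambda_m=\Lambda$. If $\Lambda<s$, then $I$ contains no multiple of $2\Lambda$. If $\Lambda=s$, then $|I|\le\Lambda$. In both cases
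\begin{equation}\label{eq:I}
J-i\le2\Lambda-1,\qquad\text{and at most three $j\in I$ have $\lambda_j\ge\Lambda/2$.}
\end{equation}
For the second assertion we may assume that $\Lambda\ge2$. It then holds because four consecutive multiples of $\Lambda/2$ include a multiple of $2\Lambda$ and span a length of $3\Lambda/2$.

We claim that
\begin{equation}\label{eq:thin}
\area(K)<8^i\cdot2^{-150\Lambda}.
\end{equation}
Assume that $K$ has positive area. Let $u=(x_0,y_0)$ be a point of $H$ in layer $i$, and let $w$ be a point of $K$ of maximum height. Apply the affine map
\[(x,y)\mapsto\left(\frac{x-x_0}{2^J},\ \frac{y-2x_0x+x_0^2}{4^J}\right),\]
and denote images by primes. This map preserves the parabola, divides heights by $4^J$ and divides areas by $8^J$. Hence $K'\subset[-6,6]\times[0,44]$, so $K'$ has diameter less than $46$ and perimeter at most $112$. A convex polygon contains a disc whose radius is its area divided by its perimeter. Thus $K'$ contains a disc of radius $\rho:=\area(K')/112$; let $c$ be its center.

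The chain $\Gamma_m'$ is the graph of a function $g$. Its sides are vertical translates of chords of the parabola of width at most $1$, so their slopes over $[-7,7]$ are at most $15$ in absolute value. Therefore $F(x,y):=y-g(x)$ is $16$-Lipschitz on $K'$. Put $\mu:=4^{m-J}\le1$. By (S1) and $i<m$,
\[F(u')\le\tfrac38\mu-\mu<-\mu/2,\qquad F(w')\ge2-\tfrac32\mu\ge\mu/2.\]
Let $\theta:=\mu/2000$. For every $z\in K'$, the disc of radius $\theta\rho$ centered at $\hat z:=(1-\theta)z+\theta c$ is contained in $K'$, and
\[|F(\hat z)-F(z)|\le16\cdot46\,\theta<\mu/2.\]
So $F(\hat z)$ changes sign as $z$ moves from $u'$ to $w'$, and one of these discs has its center on $\Gamma_m'$.

By (S2), the image of layer $m$ has a point at horizontal distance at most $\delta:=2^{m-J+2-180\Lambda}\le1$ from this center, and hence at distance at most $16\delta$. This point is not in the interior of $K'$. Thus $\theta\rho\le16\delta$, and
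\[\area(K')\le112\cdot16\cdot2000\cdot\delta/\mu<2^{24+(J-m)-180\Lambda}.\]
By (\ref{eq:I}),
\[\area(K)=8^J\area(K')<8^i\cdot2^{24+4(J-i)-180\Lambda}\le8^i\cdot2^{20-172\Lambda},\]
which proves (\ref{eq:thin}).

Among any five sides of a chain there are three that are pairwise non-adjacent. So by (\ref{eq:thin}) and Lemma~\ref{lem:area}(b), $H$ meets at most $4$ parts of each layer. If $j\in I$ and $\lambda_j\le\Lambda/4$, then $\xi_j\ge i-50\Lambda$. By (\ref{eq:thin}) and Lemma~\ref{lem:area}(a), $H$ meets at most two such layers. Apart from these, $H$ can only meet layer $i$, layer $J+1$ and the at most three layers of (\ref{eq:I}). Therefore $H$ meets at most $7$ layers and at most $28$ parts.
\end{proof}

\subsection{Walls with Small Integer Coordinates}\label{sec:walls}

We now replace each part of a skeleton by a flat copy of its wall. This gives a wall of larger order. It is essential that the constants $3$ and $84$ do not grow in this step.

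Let $t\ge12800$ and $N:=2^t$. Let $b$ be the power of two with $400b\le t<800b$; note that $b\ge32$. Let $\Sigma$ be the skeleton with parameters
\[b,\qquad s:=b,\qquad e_0:=t-b-1\ge398b.\]
The walls $W_j$ have order less than $t-b$. Let $Y$ be the largest of their thicknesses. We modify $\Sigma$ in three steps, and we keep the names of its parts and layers.

\begin{itemize}
\item \textbf{Scale.} Let $\Sigma_1$ be the image of $\Sigma$ under $(x,y)\mapsto(2^{e_0}x,4^{e_0}y)$. By (S1) and (S3), it is a set of integer points in $(0,N/2)\times(0,N^2)$.

\item \textbf{Shift the parts.} Let $\Sigma_2$ be obtained by replacing each point $(x,y)$ of each part $P$ by $(x,N^4y+c_P)$, where $c_P$ is an integer in $[0,N^3)$. By $(\ast)$, $\Sigma_2$ refines $\Sigma_1$. We choose the $c_P$ one at a time, so that no three points are collinear unless they are in the same part. To see that this is possible, take a triple that is not contained in one part, and let $P$ be the last of its parts to be treated. By (\ref{eq:det}), its determinant is an affine function of $c_P$. The coefficient of $c_P$ is a difference of two distinct $x$-coordinates, so the triple excludes at most one value. There are fewer than $N^3$ triples.

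\item \textbf{Insert the walls.} Let $Z$ be obtained by replacing each point $(x,y)$ of $\Sigma_2$ by $(x,NYy+\tau)$, where $(\sigma,\tau)$ is the point of the wall from which it came. By $(\ast)$, $Z$ refines $\Sigma_2$, and hence also $\Sigma$.
\end{itemize}

Each part of $Z$ in layer $j$ is the image of $W_j$ under a map of the form $(\sigma,\tau)\mapsto(\alpha\sigma+\beta,\ \tau+\alpha'\sigma+\beta')$ with $\alpha>0$. Such a map preserves orientations, open cups, open caps and holes. It follows that $Z$ is in general position, and that each of its parts satisfies (W2) and (W3). The thickness of $Z$ is at most $NY(N^6+N^3)+Y\le3N^7Y$.

\begin{lemma}\label{lem:Zholes}
Every hole of $Z$ has at most $84$ points.
\end{lemma}
\begin{proof}
Let $H$ be a hole of $Z$. If $H$ is contained in one part, then the result follows from (W3). Otherwise, let $P$ be a part with $|H\cap P|\ge2$ and let $z\in H\setminus P$. In $\Sigma_2$, the point $z$ is not on the line of $P$. So in $Z$ it is above every line through two points of $P$, or below every such line. By Lemma~\ref{lem:open} and (W2), $|H\cap P|\le3$.

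Since $s=b$, the condition $J-i\le s$ of Proposition~\ref{prop:parts} always holds. By this proposition and Lemma~\ref{lem:refine}, $H$ meets at most $28$ parts. Therefore $|H|\le3\cdot28=84$.
\end{proof}

\begin{lemma}\label{lem:Zcaps}
Every open cap of $Z$ has at most $3$ points.
\end{lemma}
\begin{proof}
Call the points of layer $0$ \emph{outer} and the others \emph{inner}. In $\Sigma$, the $x$-coordinates of the inner points are distinct multiples of $2^{-200b}$, while $\delta_0\le2^{2-358b}$. So there is an outer point between any two inner points.

Let $P$ be a part of layer $0$. By (S1) and the convexity of $\Gamma_0$, all the points of $\Sigma\setminus P$ are strictly above the line of $P$. Thus, if $p\in P$ is between two points $u$ and $w$ that are not both in $P$, then $p$ is below the line $uw$. This remains true in $Z$. Consequently, if an outer point is between two points of an open cap $Q$, then all three are in the same part.

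Suppose that $Q$ contains an inner point $w$. Then no outer point is between $w$ and another point of $Q$. So the other points of $Q$ are outer, and at most one of them is on each side of $w$; hence $|Q|\le3$. Suppose now that $Q$ has at least three points, all of them outer. Then each of its middle points is in the same part as its two extreme points. So $Q$ is contained in one part, and $|Q|\le3$ by (W2).
\end{proof}

\begin{lemma}\label{lem:Zcups}
Every open cup of $Z$ has at most $9$ points.
\end{lemma}
\begin{proof}
Layer $b$ consists of a single part $T$, and all the points of $\Sigma\setminus T$ are strictly below its line. Let $Q$ be an open cup of $Z$. If $Q\subset T$, then $|Q|\le3$; so assume that $Q\not\subset T$. As in the previous proof, no point of $T$ is between two points of $Q$, unless both are in $T$. In particular $|Q\cap T|\le2$.

In $\Sigma$, the $x$-coordinates of layers $1,\dots,b-1$ are distinct multiples of $2^{-100b}$, since $\lambda_j\le b/2$ for these layers. On the other hand $\delta_b=2^{2-179b}$. So there is a point of $T$ between any two points of these layers, and $Q$ contains at most one of them.

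For the same reason, the points of $Q$ in layer $0$ have width less than $1$ in $\Sigma$. Thus they lie in at most two parts, and by (W2) there are at most $6$ of them. Altogether $|Q|\le2+1+6$.
\end{proof}

\begin{prop}\label{prop:walls}
For every $t\ge0$ there is a wall of order $t$ and thickness at most $2^{7200t}$.
\end{prop}
\begin{proof}
We use induction on $t$. For $t<12800$ the result follows from (\ref{eq:horton}). For $t\ge12800$, construct $Z$ as above from the walls given by the induction hypothesis. Since $b>t/800$, we have
\[Y\le2^{7200(t-b)}\le2^{7200t}/N^9.\]

Let $W$ be the double of $Z$. By Lemmas~\ref{lem:double}, \ref{lem:Zholes}, \ref{lem:Zcaps} and~\ref{lem:Zcups}, $W$ is in general position and satisfies (W2) and (W3). Its $x$-coordinates lie in $[0,2^t)$, and they include those of layer $0$ of $\Sigma$ multiplied by $2^{e_0+1}$. These are $\delta$-dense in $[0,2^t]$ for
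\[\delta=2^{e_0+1}\delta_0=2^{(t-b+29)/10}\le2^{t/10},\]
so (W1) holds. Finally, the thickness of $W$ is at most $4N\cdot3N^7Y\le N^9Y\le2^{7200t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t:=\lceil\frac{10}{9}\log(2n)\rceil$, and let $W$ be the wall of Proposition~\ref{prop:walls}. By (W1), $W$ has at least $2^{0.9t-1}\ge n$ points. Let $S$ be the set of its $n$ leftmost points. Every hole of $S$ is a hole of $W$, so $S$ has no $85$-hole. The absolute values of its coordinates are at most $2^{7200t}=O(n^{8000})$.
\end{proof}

\section{Reducing the Size of the Grid}\label{sec:reduce}

In this section we prove Theorem~\ref{thm:small}. We use one more skeleton, with two changes. First, we take $s$ much smaller than $b$, so that all the walls are small. Second, we obtain general position by rounding, which is cheaper than shifting the parts.

Let $q:=\lceil1.5\cdot10^6/\varepsilon\rceil$ and $b:=\lceil\log n\rceil$. We may assume that $b\ge8q$, since Theorem~\ref{thm:main} covers the finitely many other values of $n$. Let $s$ be the power of two with $b/(2q)<s\le b/q$; note that $s\ge8$. Put
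\[E:=200s,\qquad Y:=2^{7200E},\qquad M:=2^{7E}Y+1.\]
Let $\Sigma$ be the skeleton with parameters $b$, $s$ and $e_0:=E$, made from the walls of Proposition~\ref{prop:walls}. These walls have order less than $E$ and thickness at most $Y$. Layer $0$ has $2^b$ parts, so $|\Sigma|\ge n$.

Let $p$ be a point of layer $j$ that comes from $(\sigma,\tau)\in W_j$. We move $p$ vertically so that its new height is
\[h(p)+\frac{4^j\tau}{2^{5E}Y},\quad\text{rounded down to a multiple of }\frac{2\cdot4^j}{M}.\]
Let $S$ be the resulting set. A point of layer $j$ moves by at most $4^j2^{1-5E}$, so its new height lies in $[4^j/2,\,2\cdot4^j]$. By (\ref{eq:side}), the new height depends only on $j$ and $\sigma$.

\begin{prop}\label{prop:grid}
$S$ is in general position, and an affine image of $S$ lies in an $O(n^{1+\varepsilon})\times O(n^{2+\varepsilon})$ integer grid.
\end{prop}
\begin{proof}
Apply the map $(x,y)\mapsto(2^Ex,\,4^EMy)$. A point of layer $j$ becomes $(X,MX^2+G)$, where $X$ is an integer and $G$ is a multiple of $2^{2(j+E)+1}$. The two coordinates are positive, and they are at most $2^{b+E}$ and $3\cdot4^b\cdot2^{7210E}$, respectively. Since $7210E\le\varepsilon b$, the grid has the required size.

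Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Any two distinct points satisfy
\begin{equation}\label{eq:nu}
\nu(G-G')>2\nu(X-X').
\end{equation}
Indeed, suppose that they are in layers $j\le j'$, so that $\nu(G-G')>2(j+E)$. If $j<j'$, then $\nu(X-X')\le\xi_j+E<j+E$ by (S3). If $j=j'$, then either $\nu(X-X')<j+E$, or both points come from the same point of $W_j$, and in that case $G=G'$.

Take three points, labelled so that $X_1-X_3$ has the smallest valuation among the three differences. The slopes of the lines $p_1p_2$ and $p_2p_3$ differ by
\[M(X_1-X_3)+\frac{G_1-G_2}{X_1-X_2}-\frac{G_2-G_3}{X_2-X_3}.\]
Since $M$ is odd, (\ref{eq:nu}) shows that the first term has smaller valuation than the other two. So the slopes are different.
\end{proof}

\begin{prop}\label{prop:bands}
Every hole of $S$ has at most $18816\,q$ points.
\end{prop}
\begin{proof}
Let $H$ be a hole of $S$. A part of $S$ in layer $j$ is an affine image of a set obtained from $W_j$ by moving each point vertically by less than $2^{1-2E}$. The width of $W_j$ is less than $2^{E-1}$, so by $(\ast)$ this motion changes no orientation. Hence $H$ has at most $84$ points in each part.

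Split the $b+1\le2qs$ layers into at most $4q$ \emph{bands}, each with at most $s/2$ consecutive layers. Since $4q\cdot56\cdot84=18816\,q$, it is enough to show that $H$ meets at most $56$ parts of each band. Fix a band with layers $i_0,\dots,i_1$. Let $H_1$ be the set of points of $H$ in it, and put $d_0:=2^{i_1+4}$.

First we show that $H_1$ is the union of two sets of width less than $d_0$. Otherwise there are $u,v,w\in H_1$ whose $x$-coordinates satisfy $x_v-x_u\ge d_0$ and $x_w-x_v\ge d_0$. Let $d$ be the smaller of these two differences. We assume that $d=x_v-x_u$; the other case is symmetric. Choose $m$ with $2^{m+2}\le d<2^{m+3}$, so that $i_1+2\le m\le b$. By (S2), $\delta_m\le2^{m-178}$, and layer $m$ has a point $z$ with
\[x_v-3\delta_m\le x_z\le x_v-\delta_m.\]
We compute heights on the vertical line through $z$, using (\ref{eq:var}). The segment $uv$ has height at most $2\cdot4^{i_1}+3\delta_md<4^m/2$ there, and the segment $uw$ has height at least $d^2/2\ge8\cdot4^m$. The height of $z$ is strictly between these two values. Thus $z$ is in the interior of the triangle $uvw$, which is a contradiction.

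Now let $H_2$ be a subset of $H_1$ of width less than $d_0$. We show that it meets at most $28$ parts. We may assume that $|H_2|\ge3$, so that $H_2$ is a hole of $S$. Let $K$ be the convex hull of the corresponding points of $\Sigma$, and let $T:=\Sigma\cap K$. By (\ref{eq:var}), the heights on $K$ lie in $[4^{i_0},\,66\cdot4^{i_1}]$. Hence $T$ is contained in the layers $i_0,\dots,i_1+3$. Also, in the notation of Proposition~\ref{prop:parts}, we have $J\le i_1+2$ and so $J-i\le s$.

By (S3), a non-zero determinant of three points of $T$ has absolute value at least $8^{i_0-E}$. Since $i_1+4\le i_0+s$, it follows from $(\ast)$ that in passing from $\Sigma$ to $S$ this determinant changes by at most
\[2\cdot2^{i_0+s}\cdot4^{i_0+s}2^{1-5E}<8^{i_0-E}.\]
So the image of $T$ in $S$ refines $T$. By Lemma~\ref{lem:refine}, no point of $T$, and hence no point of $\Sigma$, is in the interior of $K$. By Proposition~\ref{prop:parts}, $H_2$ meets at most $28$ parts.
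\end{proof}

Theorem~\ref{thm:small} follows from Propositions~\ref{prop:grid} and~\ref{prop:bands}, by taking the $n$ leftmost points of $S$ and $k:=18816\,q+1$.

\section{Problems on Holes in Integer Grids}\label{sec:problems}

Let $k^*$ be the smallest integer $k$ such that, for some $\gamma$ and every $n$, there is a set of $n$ points in general position without a $k$-hole in an integer grid of size $O(n^\gamma)$. By~\cite{gerken,nicolas} and Theorem~\ref{thm:main}, this integer exists and
\[7\le k^*\le85.\]

\begin{problem}
Determine $k^*$. In particular, is $k^*=7$?
\end{problem}

We have not tried to optimize the constant $85$. However, our count allows three points from each part, so it cannot give $k^*=7$ for any skeleton in which a hole meets three parts.

A grid of size $N$ contains at most $2N$ points in general position, so the exponent $\gamma$ must be at least $1$. Theorem~\ref{thm:small} covers every $\gamma>2$.

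\begin{problem}
For which $\gamma\in[1,2]$ is there a $k$ such that, for every $n$, an integer grid of size $O(n^\gamma)$ contains a set of $n$ points in general position without a $k$-hole?
\end{problem}

Bukh, Chao and Holzman~\cite{bch} conjectured that, for every $k$, sufficiently large sets without $k$-holes contain arbitrarily large subsets with the order type of a Horton set. By Theorem~\ref{thm:barba}, the sets of Theorem~\ref{thm:main} contain no copy of the Horton set with more than $2^{O(\sqrt{\log n})}$ points. So these subsets cannot be expected to have polynomial size.

Finally, our construction is planar, and the following remains open.

\begin{problem}
For $d\ge3$, are there arbitrarily large sets in general position in $\mathbb{Z}^d$, with coordinates bounded by a polynomial in the number of points, whose empty convex polytopes have a bounded number of vertices?
\end{problem}

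\end{document}
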